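\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Global solutions of elliptic equations with Hardy potential]{A short proof of the classification of positive solutions in $\mathbb R^N\setminus\{0\}$ for elliptic equations with Hardy potential and absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For $N\geq 3$, $q>1$ and $\lambda,\theta\in\mathbb R$, C\^irstea and F\u arc\u a\c seanu found all positive solutions of $-\Delta u-\lambda|x|^{-2}u+|x|^\theta u^q=0$ in $\mathbb R^N\setminus\{0\}$. Their proof, like the later one of Bidaut-V\'eron and Chen, involves a complete description of the possible behaviors near zero and at infinity.

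We prove the same theorem, for the whole range of parameters and with the exact asymptotics, without any such description. We show first that every solution is radial, by applying a mean value inequality to the difference between a multiple of the solution and a rotated copy of it. It then remains to follow a single orbit of the Fisher--KPP traveling wave equation.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $N\geq 3$, $q>1$ and $\lambda,\theta\in\mathbb R$. This paper concerns the problem
\begin{equation}\label{eq}
-\Delta u-\frac{\lambda}{|x|^2}\,u+|x|^\theta u^q=0,\quad u>0\quad\mbox{in }\mathbb R^N\setminus\{0\}.
\end{equation}
For $\lambda=\theta=0$, its study goes back to Brezis--V\'eron \cite{BV} and Friedman--V\'eron \cite{FV}. In the presence of the potential, much depends on the Hardy constant $\lambda_H:=(N-2)^2/4$. When $\theta>-2$, the profiles near zero were determined by C\^irstea \cite{C} for $\lambda\leq\lambda_H$ (see also Guerch--V\'eron \cite{GV}) and by Wei--Du \cite{WD} for $\lambda>\lambda_H$.

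The set of all solutions of \eqref{eq} was found by C\^irstea and F\u arc\u a\c seanu \cite{CF}. They complete the list of profiles in \cite{C} by means of two families of sub/super-solutions and transfer it to infinity by the Kelvin transform. Global solutions are built as limits of solutions to Dirichlet problems, and radial symmetry comes last, as a consequence of uniqueness. Bidaut-V\'eron and Chen \cite{BC} gave a simpler proof, which also covers the $p$-Laplacian. They compare an arbitrary solution with radial ones and carry out an exhaustive phase-plane study of the radial solutions, both local and global. For related equations with gradient terms, see \cite{CCM,CF2}.

Our purpose is to show that the global theorem does not need the local theory. With the notation of \cite{CF}, we put
$$
\Theta:=\frac{\theta+2}{q-1},\qquad \lambda^*:=\Theta\,(N-2-\Theta)\leq \lambda_H,\qquad \ell:=\lambda-\lambda^*.
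$$
For $\lambda\leq\lambda_H$, let $p_\pm:=(N-2)/2\pm\sqrt{\lambda_H-\lambda}$, so that $\ell=(\Theta-p_-)(\Theta-p_+)$. There are four cases:
\begin{enumerate}
\item[$(\mathcal U)$] $\lambda>\lambda_H$;
\item[$(\mathcal M_1)$] $\lambda\leq\lambda_H$ and $\Theta<p_-$;
\item[$(\mathcal M_2)$] $\lambda\leq\lambda_H$ and $\Theta>p_+$;
\item[$(\mathcal N)$] $\lambda\leq\lambda_H$ and $p_-\leq\Theta\leq p_+$.
\end{enumerate}
Case $(\mathcal N)$ is equivalent to $\ell\leq0$. The range $\lambda^*<\lambda\leq\lambda_H$ splits into Case $(\mathcal M_1)$, where $q>q_{N,\theta}:=(N+2\theta+2)/(N-2)$, and Case $(\mathcal M_2)$, where $q<q_{N,\theta}$. Whenever $\ell>0$, problem \eqref{eq} has the explicit solution
$$
U_0(x):=\ell^{1/(q-1)}\,|x|^{-\Theta}.
$$
The other solutions are described with the help of the functions
$$
\Phi_\lambda^+(x):=\begin{cases}|x|^{-p_+}&\mbox{if }\lambda<\lambda_H,\\ |x|^{-p_+}\log(1/|x|)&\mbox{if }\lambda=\lambda_H,\end{cases}
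\qquad
\Psi_\lambda(x):=\begin{cases}|x|^{-p_-}&\mbox{if }\lambda<\lambda_H,\\ |x|^{-p_-}\log|x|&\mbox{if }\lambda=\lambda_H.\end{cases}
$$
Note that $\Psi_\lambda(x)=|x|^{2-N}\Phi_\lambda^+(x/|x|^2)$.

\begin{definition}
A \emph{solution} of \eqref{eq} is a positive function $u\in C^1(\mathbb R^N\setminus\{0\})$ that satisfies the equation in $\mathcal D'(\mathbb R^N\setminus\{0\})$.
\end{definition}

For such a function, $\Delta u$ is of class $C^1$, and hence $u$ is of class $C^2$.

\subsection{Main results}
The following statement gathers Theorems 1.1, 1.4 and 1.5 of \cite{CF} (see also Corollary 9.1 there).

\begin{theorem}[Classification of global solutions]\label{main}
Problem \eqref{eq} has a solution if and only if $\lambda>\lambda^*$, and every solution is radially symmetric. More precisely:
\begin{enumerate}
\item[{\rm (1)}] In Case $(\mathcal N)$, there is no solution.
\item[{\rm (2)}] In Case $(\mathcal U)$, the only solution is $U_0$.
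\item[{\rm (3)}] In Case $(\mathcal M_2)$, for each $\gamma\in(0,\infty)$ there is exactly one solution $u_\gamma$ with
$$\lim_{|x|\to0}\frac{u_\gamma(x)}{\Phi_\lambda^+(x)}=\gamma.$$
The only other solution is $U_0$. We have $u_\gamma(x)/U_0(x)\to1$ as $|x|\to\infty$. For each $x\neq0$, the map $\gamma\mapsto u_\gamma(x)$ is increasing and tends to $U_0(x)$ as $\gamma\to\infty$.
\item[{\rm (4)}] In Case $(\mathcal M_1)$, for each $\gamma\in(0,\infty)$ there is exactly one solution $U_\gamma$ with
$$\lim_{|x|\to\infty}\frac{U_\gamma(x)}{\Psi_\lambda(x)}=\gamma.$$
The only other solution is $U_0$. We have $U_\gamma(x)/U_0(x)\to1$ as $|x|\to0$. For each $x\neq0$, the map $\gamma\mapsto U_\gamma(x)$ is increasing on $(0,\infty)$ and tends to $U_0(x)$ as $\gamma\to\infty$.
\end{enumerate}
\end{theorem}

The proof has three parts. First, one barrier shows that a solution can exist only if $\ell>0$, and that it lies below $U_0$. The barrier is of Keller--Osserman type \cite{K,O}, as is the one in \cite[Lemma 4.2]{CF}. Using it on long annuli instead of balls gives the sharp constant.

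The second part is where the simplification lies. Let $\widetilde u$ be a rotated copy of a solution $u$, and let $K$ be the least constant such that $\widetilde u\leq Ku$. Then $Ku-\widetilde u$ is a non-negative super-solution of a linear equation, so it is bounded below by a multiple of its mean on annuli. That mean is exactly $K-1$ times the mean of $u$. Hence $K$ could be lowered if it were larger than $1$, and so $u$ is radial. Improving an optimal constant by a Harnack inequality is a classical device for linear equations; see, for instance, \cite{HW} for kernel functions and \cite{P} for Fuchsian operators. Our observation is that, for two solutions related by a rotation, it works in spite of the absorption term and needs no information at zero or at infinity.

Third, in the Emden--Fowler variable $t=\log|x|$, the quotient $u/U_0$ solves the traveling wave equation of Fisher and Kolmogorov--Petrovskii--Piskunov. The condition $\lambda\leq\lambda_H$ says that the speed is at least the minimal one. The facts we need about these waves are classical \cite{KPP,AW}, but we prove them in full.

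No result of \cite{BC,C,CF,WD} is used, and no boundary value problem is solved. Apart from interior regularity, the proof of Theorem~\ref{main} relies only on the mean value inequality for sub/super-harmonic functions and on textbook facts about ordinary differential equations.

\medskip
{\bf Structure of the paper.} Section~\ref{basic} contains the \emph{a priori} estimate and the mean value inequalities. We prove radial symmetry in Section~\ref{sym} and finish the proof of Theorem~\ref{main} in Section~\ref{proofmain}. In Section~\ref{comments} we show that the local theorem on which \cite{CF} is built follows, in turn, from Theorem~\ref{main}.

\section{Basic ingredients}\label{basic}

We write $u(x)=|x|^{-\Theta}v(t,\sigma)$, where $t=\log|x|$ and $\sigma=x/|x|$. Since $|x|^2\Delta=\partial_t^2+(N-2)\,\partial_t+\Delta_{\mathbb S^{N-1}}$, the equation in \eqref{eq} becomes
\begin{equation}\label{cyl}
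\mathcal Lv:=v_{tt}-\kappa\,v_t+\Delta_{\mathbb S^{N-1}}v+\ell\,v=v^q,\qquad\mbox{where }\kappa:=2\Theta-(N-2).
\end{equation}
We record that
\begin{equation}\label{disc}
\kappa^2-4\ell=4\,(\lambda_H-\lambda).
\end{equation}

\begin{lemma}[\emph{A priori} estimate]\label{apriori}
There is a constant $C=C(q,\kappa)$ such that, for $R\geq1$ and $t_0\in\mathbb R$, every positive $C^2$ solution of \eqref{cyl} on $[t_0-R,t_0+R]\times\mathbb S^{N-1}$ satisfies
\begin{equation}\label{ko}
v(t_0,\cdot)^{q-1}\leq\max\{\ell,0\}+C/R.
\end{equation}
In particular, if \eqref{eq} has a solution $u$, then $\ell>0$ and $u\leq U_0$.
\end{lemma}

\begin{proof}
For $|t-t_0|<R$, let $\zeta(t):=1-(t-t_0)^2/R^2$ and $\phi:=\zeta^{-m}$, where $m:=2/(q-1)$. Since $0<\zeta\leq 1$ and $|\zeta'|,|\zeta''|\leq 2/R$, we have
$$
\zeta^2\,\frac{\mathcal L\phi}{\phi}=\ell\,\zeta^2+m(m+1)(\zeta')^2-m\,\zeta\zeta''+m\kappa\,\zeta\zeta'\leq\max\{\ell,0\}+\frac CR .
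$$
The quotient $v/\phi$ tends to zero as $|t-t_0|\to R$, so it attains its maximum $M$ at an interior point. There $v-M\phi$ has a maximum equal to zero, which gives $v^q=\mathcal Lv\leq M\mathcal L\phi=v\,\mathcal L\phi/\phi$. At that point, therefore, $M^{q-1}=\zeta^2v^{q-1}\leq\zeta^2\mathcal L\phi/\phi$. As $v(t_0,\cdot)\leq M$, we obtain \eqref{ko}. The last assertion follows by letting $R\to\infty$.
\end{proof}

For $x\neq0$, we denote by $[z](x)$ the mean value of a function $z$ on the annulus $\{\xi\in\mathbb R^N:\ |x|/2<|\xi|<2|x|\}$. The next lemma is a special case of the local maximum principle and the weak Harnack inequality (see \cite[Chapters 8 and 9]{GT}). We include an elementary proof, by the familiar trick of adding a variable.

\begin{lemma}[Mean value inequalities]\label{mean}
For each $k>0$, there is a constant $C=C(N,k)>0$ with the following properties. Let $z\in C^2(\mathbb R^N\setminus\{0\})$ be non-negative.
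\begin{enumerate}
\item[{\rm (a)}] If $\Delta z\geq-k\,|x|^{-2}z$ in $\mathbb R^N\setminus\{0\}$, then $z\leq C\,[z]$.
\item[{\rm (b)}] If $\Delta z\leq k\,|x|^{-2}z$ in $\mathbb R^N\setminus\{0\}$, then $[z]\leq C\,z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, it is enough to prove the inequalities at points $x$ with $|x|=1$. Set $A:=\{1/2<|\xi|<2\}$, $\omega:=4\sqrt k$ and $\rho:=\min\{1/8,1/(2\omega)\}$. For $\xi\in A$, let $\mathcal B_\xi\subset\mathbb R^{N+1}$ be the ball with center $(\xi,0)$ and radius $2\rho$. Its points $(\eta,s)$ satisfy $k|\eta|^{-2}\leq\omega^2$ and $|\omega s|\leq1$.

In (a), the function $z(\eta)\cosh(\omega s)$ is subharmonic in $\mathcal B_x\subset A\times\mathbb R$, and the mean value inequality gives the claim.

In (b), the function $z(\eta)\cos(\omega s)$ is non-negative and superharmonic in $\mathcal B_\xi$, which contains $B_\rho(\xi)\times(-\rho,\rho)$. Hence $\int_{B_\rho(\xi)}z\leq C'z(\xi)$ for all $\xi\in A$, with $C'=C'(N,k)$. Write $A$ as a finite union of non-empty open sets $D_i$ of diameter less than $\rho$. Then
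$$
\int_{D_i}z\leq C'\inf_{D_i}z\leq\frac{C'}{|D_i\cap D_j|}\int_{D_j}z\qquad\mbox{whenever }D_i\cap D_j\neq\emptyset.
$$
Since $A$ is connected, any two of these sets are joined by a chain of overlapping ones. Thus $\int_Az\leq C''\int_{D_j}z\leq C''C'\inf_{D_j}z$ for every $j$, with $C''=C''(N,k)$. It remains to choose $j$ such that $x\in D_j$.
\end{proof}

\section{Radial symmetry}\label{sym}

\begin{proposition}\label{radial}
Every solution $u$ of \eqref{eq} is radially symmetric.
\end{proposition}

\begin{proof}
By Lemma~\ref{apriori}, we have $\ell>0$ and
\begin{equation}\label{pot}
|x|^\theta u^{q-1}\leq\ell\,|x|^{-2}.
\end{equation}
Hence $|\Delta u|\leq(|\lambda|+\ell)\,|x|^{-2}u$, and Lemma~\ref{mean} yields $C_0^{-1}[u]\leq u\leq C_0[u]$ for some $C_0>0$. Let $\mathcal R$ be a rotation about the origin and let $\widetilde u:=u\circ\mathcal R$. Then $\widetilde u$ solves \eqref{eq} and $[\widetilde u]=[u]$. Since $[u]$ is radial,
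$$
K:=\sup_{\mathbb R^N\setminus\{0\}}\frac{\widetilde u}{u}\leq C_0^2<\infty.
$$

Suppose that $K>1$. The function $z:=Ku-\widetilde u$ is non-negative and $\inf\,(z/u)=0$. By convexity,
$$
Ku^q-\widetilde u^{\,q}\leq(Ku)^q-\widetilde u^{\,q}\leq q\,(Ku)^{q-1}z.
$$
Together with \eqref{pot}, this gives
$$
\Delta z=-\lambda\,|x|^{-2}z+|x|^\theta\left(Ku^q-\widetilde u^{\,q}\right)\leq\left(|\lambda|+qK^{q-1}\ell\right)|x|^{-2}z.
$$
By Lemma~\ref{mean}(b), there is $C_1>0$ such that
$$
C_1z\geq[z]=(K-1)\,[u]\geq\frac{K-1}{C_0}\,u\quad\mbox{in }\mathbb R^N\setminus\{0\},
$$
which contradicts $\inf\,(z/u)=0$. Therefore $u\circ\mathcal R\leq u$ for every rotation $\mathcal R$, so that $u$ is constant on each sphere centered at zero.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

\subsection{The traveling wave equation}
For $\ell>0$ and $c\geq0$, consider
\begin{equation}\label{ode}
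y''-c\,y'+\ell\,(y-y^q)=0.
\end{equation}
By a \emph{front} we mean a solution of \eqref{ode} on $\mathbb R$ with $0<y<1$. If $c^2\geq4\ell$, we set
$$
d:=\sqrt{c^2-4\ell}\quad\mbox{and}\quad a:=\frac{c-d}{2}>0,
$$
so that $a$ is the smaller root of $\mu^2-c\mu+\ell$.

\begin{proposition}\label{front}
If $c^2<4\ell$, there is no front. If $c^2\geq4\ell$, the fronts are the translates of a single function $Y$. This function is increasing, tends to $1$ at $+\infty$, and can be chosen so that, as $t\to-\infty$,
\begin{equation}\label{tail}
\frac{Y(t)}{e^{at}}\to1\quad\mbox{if }d>0,\qquad\quad \frac{Y(t)}{|t|\,e^{at}}\to1\quad\mbox{if }d=0.
\end{equation}
\end{proposition}

\begin{proof}
The argument has four steps.

\medskip
\noindent{\bf Step 1.} Let $y$ solve \eqref{ode} with $0<y<1$ on $(T,\infty)$, where $T\geq-\infty$. Then $y'>0$, and $(y,y')\to(1,0)$ at $+\infty$. If $T=-\infty$, then $y\to0$ at $-\infty$.

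\smallskip
\noindent\emph{Proof of Step 1.}
By \eqref{ode}, both $e^{-ct}y'$ and $y'-cy$ are strictly decreasing. If $y'\leq0$ at some point, then $y'\leq-\varepsilon e^{ct}\leq-\varepsilon$ for some $\varepsilon>0$ and all large $t$, which contradicts $y>0$. So $y'>0$. At an infinite end of the interval, the monotone functions $y$ and $y'-cy$ have limits. Hence $y'$ has a limit, which is zero because $y$ is bounded. By \eqref{ode}, $y''$ then has a limit, which must be zero as well. Thus the limit of $y$ is $0$ or $1$, and the claim follows since $y$ increases.

\medskip
\noindent{\bf Step 2.} There is no front if $c^2<4\ell$.

\smallskip
\noindent\emph{Proof of Step 2.}
If $y$ is a front, the positive function $w:=e^{-ct/2}y$ solves
$$w''+\left(\ell-c^2/4-\ell\,y^{q-1}\right)w=0.$$
By Step 1, the coefficient of $w$ has a positive limit at $-\infty$. Sturm's comparison theorem forces $w$ to vanish somewhere, a contradiction.

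\medskip
\noindent{\bf Step 3.} If $c^2\geq4\ell$, there is exactly one front up to translation.

\smallskip
\noindent\emph{Proof of Step 3.}
The equilibrium $(y,y')=(1,0)$ is a saddle: its eigenvalues $\mu_-<0<\mu_+$ solve $\mu^2-c\mu-\ell(q-1)=0$. By the stable manifold theorem, exactly two non-constant orbits tend to it as $t\to+\infty$, and they do so from the opposite directions $\pm(1,\mu_-)$. Let $Y$ be a solution whose orbit is the one arriving from $\{y<1\}$. By Step 1, any front is a translate of $Y$.

Let $(T,\infty)$ be the largest half-line on which $Y$ exists and $0<Y<1$. We must show that $T=-\infty$. The function $W:=e^{-at}Y$ satisfies
\begin{equation}\label{W}
W''-d\,W'=\ell\,Y^{q-1}W>0\quad\mbox{on }(T,\infty),\qquad W,W'\to0\quad\mbox{at }+\infty.
\end{equation}
Thus $e^{-dt}W'$ increases to zero, so that $W'<0$. With Step 1, this gives
\begin{equation}\label{slope}
0<Y'<aY\quad\mbox{on }(T,\infty).
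\end{equation}
If $T$ were finite, we would have $e^{-a}\,Y(T+1)\leq Y\leq Y(T+1)$ on $(T,T+1)$. Then $(Y,Y')$ would stay in a compact subset of $(0,1)\times\mathbb R$ as $t\searrow T$, and $Y$ could be continued beyond $T$ with values in $(0,1)$. Hence $T=-\infty$.

\medskip
\noindent{\bf Step 4.} A translate of $Y$ satisfies \eqref{tail}.

\smallskip
\noindent\emph{Proof of Step 4.}
By \eqref{W} and \eqref{slope}, the function $g:=-W'/W=a-Y'/Y$ takes its values in $(0,a)$ and satisfies $g'=g^2+d\,g-\ell\,Y^{q-1}$. Since $Y\to0$ at $-\infty$, we obtain
$$
\int_t^0g^2\leq a+\ell\int_t^0Y^{q-1}=o(|t|)\quad\mbox{as }t\to-\infty.
$$
By the Cauchy--Schwarz inequality, $\log\,(W(t)/W(0))=\int_t^0g=o(|t|)$. Therefore $Y^{q-1}W=e^{a(q-1)t}\,W^q$ is integrable near $-\infty$. It is also integrable near $+\infty$, being less than $e^{-at}$. Integrating \eqref{W} over $(t,\infty)$, we find that
$$
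\lim_{t\to-\infty}\left(d\,W(t)-W'(t)\right)=I:=\ell\int_{\mathbb R}Y^{q-1}W\in(0,\infty).
$$
If $d=0$, it follows that $W(t)/|t|\to I$. If $d>0$, l'H\^opital's rule for the quotient $(e^{-dt}W)/e^{-dt}$, whose denominator tends to infinity, gives $W(t)\to I/d$. Replacing $Y$ by $Y(\cdot+s)$ multiplies these limits by $e^{as}$, so a suitable $s$ yields \eqref{tail}.
\end{proof}

\subsection{Conclusion of the proof}
Assertion (1) is contained in Lemma~\ref{apriori}. Assume now that $\ell>0$, and take $c:=|\kappa|$. By Lemma~\ref{apriori} and Proposition~\ref{radial}, every solution of \eqref{eq} can be written as
\begin{equation}\label{corr}
u(x)=U_0(x)\,y(\pm\log|x|)\quad\mbox{with }0<y\leq1,
\end{equation}
where we choose the plus sign if $\kappa\geq0$ and the minus sign otherwise. By \eqref{cyl}, a function of this form solves \eqref{eq} if and only if $y$ solves \eqref{ode} on $\mathbb R$. If $y=1$ at some point, then $y'=0$ there, and $y\equiv1$ by uniqueness for the Cauchy problem. So \eqref{corr} is a one-to-one correspondence between the solutions $u\neq U_0$ and the fronts.

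$\bullet$ In Case $(\mathcal U)$, we have $c^2<4\ell$ by \eqref{disc}. There is no front, which proves (2).

$\bullet$ In Case $(\mathcal M_2)$, we have $\kappa>0$, $d=2\sqrt{\lambda_H-\lambda}$ and $a=\Theta-p_+$. By Proposition~\ref{front}, the solutions other than $U_0$ are exactly
$$
u_\gamma(x):=U_0(x)\,Y(s+\log|x|),\quad\mbox{where } s\in\mathbb R\ \mbox{ and }\ \gamma=\ell^{1/(q-1)}e^{as}.
$$
Here $s\mapsto\gamma$ is an increasing bijection from $\mathbb R$ onto $(0,\infty)$. As $|x|\to0$, we have $u_\gamma/\Phi_\lambda^+\to\gamma$ by \eqref{tail}, whereas $U_0/\Phi_\lambda^+\to\infty$. The remaining claims in (3) hold because $Y$ increases to $1$.

$\bullet$ In Case $(\mathcal M_1)$, we have $\kappa<0$, $d=2\sqrt{\lambda_H-\lambda}$ and $a=p_--\Theta$. The solutions other than $U_0$ are exactly
$$
U_\gamma(x):=U_0(x)\,Y(s-\log|x|),\quad\mbox{where } s\in\mathbb R\ \mbox{ and }\ \gamma=\ell^{1/(q-1)}e^{as}.
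$$
As $|x|\to\infty$, we have $U_\gamma/\Psi_\lambda\to\gamma$ by \eqref{tail}, whereas $U_0/\Psi_\lambda\to\infty$. The rest of (4) follows as before. Theorem~\ref{main} is proved. \qed

\section{Comments and remarks}\label{comments}

In \cite{CF}, the following local statement (Theorem 1.2 there) is a key step toward Theorem~\ref{main}. The order of deduction can now be reversed.

\begin{corollary}\label{local}
Assume Case $(\mathcal U)$ or Case $(\mathcal M_1)$. If $u$ is a positive $C^1$ solution of the equation in \eqref{eq} in a punctured neighborhood of zero, then $u(x)/U_0(x)\to1$ as $|x|\to0$.
\end{corollary}

\begin{proof}
For some $t_1$, the function $y:=u/U_0$ solves $\mathcal Ly=\ell\,y^q$ on $(-\infty,t_1+1]\times\mathbb S^{N-1}$. By \eqref{ko}, it is bounded on $\{t\leq t_1\}$. We check that it is also bounded away from zero there.

In Case $(\mathcal M_1)$ we have $\kappa<0$, so for $\varepsilon>0$ the function $y+\varepsilon e^{\kappa t}$ attains its minimum over $\{t\leq t_1\}$. Since $(\mathcal L-\ell)\,e^{\kappa t}=0$, at an interior minimum point we have $0\leq(\mathcal L-\ell)\,y=\ell\,(y^q-y)$, that is, $y\geq1$. Letting $\varepsilon\to0$, we obtain $y\geq\min\{1,\min y(t_1,\cdot)\}$.

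In Case $(\mathcal U)$, define $\omega>0$ by $2\omega^2=\lambda-\lambda_H$, and let $\psi(t):=e^{\kappa t/2}\cos(\omega t)$ for $|t|<\pi/(2\omega)$. By \eqref{disc}, $\mathcal L\psi=\omega^2\psi$. For $t_0\leq t_1-\pi/(2\omega)$, the quotient $y(t_0+t,\sigma)/\psi(t)$ attains its minimum $M$ at an interior point, where $\ell\,y^q\geq M\mathcal L\psi=\omega^2y$. Hence $y(t_0,\cdot)\geq M\geq(\omega^2/\ell)^{1/(q-1)}/\sup\psi$.

Now let $r_n\to0$. By interior estimates, a subsequence of the solutions $r_n^\Theta\,u(r_n\,\cdot)$ converges in $C^1_{\rm loc}(\mathbb R^N\setminus\{0\})$ to a solution $u_*$ of \eqref{eq} with $\inf\,(u_*/U_0)>0$. In Case $(\mathcal M_1)$, we have $U_\gamma/U_0\to0$ at infinity for every $\gamma>0$. In both cases, therefore, Theorem~\ref{main} gives $u_*=U_0$. Since the sequence $(r_n)$ was arbitrary, the claim follows.
\end{proof}

\begin{remark}
Theorem~\ref{main} and its proof remain valid for $N=2$, where $\lambda_H=0$, since annuli are still connected.
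\end{remark}

\begin{remark}
The papers \cite{BC,CF} contain more than Theorem~\ref{main} and Corollary~\ref{local}. We have not treated the Dirichlet problem in bounded domains \cite[Theorem 1.3]{CF}, nor the local profiles that no global solution has. Also, Proposition~\ref{radial} uses the linearity of the Laplacian, so it does not apply as it stands to the quasilinear equation of \cite{BC}.
\end{remark}

\end{document}
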